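# Logarithmic beta function, exponential scaling, and the spin quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a logarithmic law for the beta function at a two-dimensional localization transition with short-range disorder, the spin quantum Hall transition. For a sample of aspect ratio $A$, the resistance obeys $\ln(\rho_c/\rho)=s+O(s^2/A)$ uniformly in the sample width. The logarithmic beta function and the reflection symmetry therefore become exact in long samples, over any prescribed number of decades of resistance. For every shape, the logarithmic form holds up to constant factors throughout the insulating scaling region, and for a square it does so on both sides of the transition. The exponential law itself fails at $-s\gg A$, so it is not exact for any fixed shape.

---

The scaling theory of localization [1] describes a metal-insulator transition (MIT) by the function $\beta(g)=d\ln g/d\ln L$. To explain the reflection symmetry seen in silicon inversion layers, Dobrosavljević *et al.* [2] proposed that

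$$\nu\beta(g)=\ln(g/g_c) \tag{1}$$

holds far beyond the linear neighborhood of $g_c$. They conjectured that this happens when $g_c$ lies in the strong-disorder regime. Sheng and Weng [3] then found (1) numerically for three-dimensional Anderson transitions and the quantum Hall transition. With $g=1/\rho$, their data follow

$$\rho/\rho_c=e^{-s},\qquad s=\pm(c_0L/\xi)^{1/\nu}, \tag{2}$$

for $|s|\lesssim2$. They suggested that this law is common to all such transitions, and observed that $\beta_1=d\ln g/ds$ grows at large $s$ in the quantum Hall case.

Later simulations confirmed one-parameter scaling of several conductance averages [4] and showed that $\beta$ depends on boundary conditions [5]. Quantum Hall experiments found only a small cubic correction to (2) [6]. We know of no derivation of (1), with a controlled error, from a microscopic model of a two- or three-dimensional transition.

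The spin quantum Hall transition [7] is a natural test, because its mean transmission equals a percolation probability [8,9]. Near-critical percolation theory gives the slope of that probability in the critical window for a fixed shape [10,11], its scaling limit on the triangular lattice [12], and the form of its tails [13–15]. To obtain (1) one also needs derivatives of its *logarithm*, including when transmission is exponentially rare.

In this paper we establish such derivative bounds, uniformly in the size and shape of the sample. They show that (1) and (2) become exact in long samples, determine the range of $s$ in which (2) holds, and extend (1), up to constants, to arbitrarily large resistance. The proofs use no scaling hypothesis.

We consider the SU(2) network model [7]. Take the sites $\{0,\dots,N\}\times\{1,\dots,M\}$, $N\ge M$, with all nearest-neighbor bonds except the vertical ones in columns $0$ and $N$. Put $A=N/M$. Each bond carries a node, which scatters along the bond with probability $p$ and across it with probability $1-p$. Each link of the medial lattice carries a spin doublet and an independent Haar-distributed SU(2) matrix. The left and right columns are wired, the top and bottom are free, and a single-channel lead is attached at each corner.

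By Theorem 2 of Beamond, Cardy and Chalker [9], the disorder-averaged transmission per spin between two leads is the probability that a percolation hull joins them. Here bonds are open independently with probability $p$. The mean transmission along the sample is thus

$$T=\Pr(\text{an open path crosses from left to right}).$$

We study the Landauer ratio of mean transmission to mean reflection, $g=1/\rho=T/(1-T)$. Define

$$\delta=p-\tfrac12,\qquad g_c=g|_{\delta=0},\qquad \kappa=\partial_\delta\ln g|_{\delta=0},\qquad s=\kappa\delta,\qquad \tilde\beta=\delta\,\partial_\delta\ln g=s\beta_1 .$$

Whenever $g$ is a function of $\delta L^{1/\nu}$, one has $\tilde\beta=\nu\beta$, so $\tilde\beta$ is the left side of (1) as extracted from a data collapse.

Let $\xi(\delta)$ be Kesten's correlation length [10], which is even in $\delta$ and nonincreasing in $|\delta|$. Let $\pi(r)$ be the critical probability of four alternating open and dual arms from a bond to distance $r$, and put $m(r)=r^2\pi(r)$. Throughout, $M\ge M_0$ and $|\delta|\le\delta_0$, where $M_0$ and $\delta_0$ are absolute constants. The positive constants $c,C,\eta$ do not depend on $M,N,\delta$, and $x\asymp y$ means $cy\le x\le Cy$.

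**Theorem 1.** *We have $\kappa\asymp A\,m(M)$ and $\ln(1+\rho_c)\asymp A$. For $|s|\le cA$,*

$$\Big|\ln\frac g{g_c}-s\Big|\le\frac{Cs^2}{A},\qquad |\beta_1-1|\le \frac{C|s|}A . \tag{3}$$

*Consequently, in this range,*

$$\tilde\beta=\ln\frac g{g_c}\left[1+O\!\left(\frac{|\ln(g/g_c)|}{A}\right)\right],\qquad \ln\frac{\rho(s)\rho(-s)}{\rho_c^2}=O\!\left(\frac{s^2}A\right). \tag{4}$$

**Theorem 2.** *For every $A\ge1$ and $\delta<0$,*

$$c\le\frac{\tilde\beta}{\ln(g/g_c)}\le C,\qquad \frac{\ln(g/g_c)}{s}\asymp\beta_1\ge c\left(\frac{|s|}A\right)^{\eta}. \tag{5}$$

*For the square $N=M$ one has $\rho(s)\rho(-s)=1$ exactly, and (5) holds for both signs of $\delta$.*

By (3), $\ln(g/g_c)$ agrees with $s$ to small relative error for $|s|\ll A$. By (5), their ratio is unbounded for $-s\gg A$. The range in Theorem 1 is therefore sharp up to a constant factor.

We use the Harris–FKG inequality, Russo's formula, and the following standard facts [10,11,16,17]. Here $K$ is any fixed constant, $r\le R\le K\xi$, and $0<\eta<1/2$. Constants may depend on $K$, except in (b).

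(a) At scales up to $K\xi$, a rectangle of bounded aspect ratio has an open crossing with probability at least $c$, and likewise a dual crossing. An open arm from radius $r$ to $R$ has probability at most $C(r/R)^\eta$.

(b) For $\delta<0$, a box of any side $b$ is connected to distance $b$ with probability at most $Ce^{-cb/\xi}$.

(c) Four alternating arms from radius $r$ to $R$ have probability $\asymp\pi(R)/\pi(r)$, even with prescribed, well-separated landing zones. Moreover $c(r/R)^{2-\eta}\le\pi(R)/\pi(r)\le C(r/R)^{1+\eta}$.

(d) Three alternating arms in a half-plane from radius $r$ to $R$ have probability at most $C(r/R)^2$.

(e) $|\delta|\,m(\xi)\asymp1$.

We set $\ell=\min(M,K\xi)$, with $K\ge1$ fixed below, and assume that $\delta\le0$ or $M\le K\xi$. Distances are in the maximum norm, and $\Lambda_r(x)$ is the box of radius $r$ about $x$. An arm event with inner radius exceeding its outer radius imposes no condition, and $\pi(r)=\pi(1)$ for $r<1$.

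We first express the derivatives of $\ln T$ as averages. In a configuration with a crossing, call a set of open bonds a *cut* if closing it destroys all crossings and no proper subset does so. Let $Y$ and $Y_2$ be the numbers of cuts with one and two bonds. One-bond cuts are the pivotal, or "red", bonds [18].

Close each open bond independently with probability $t=1-e^{-h}$. This replaces $p$ by $pe^{-h}$. A crossing survives with probability $(1-t)^Y[1-Y_2t^2+O(t^3)]$. Write $\langle\cdot\rangle_+$ for the average conditioned on a crossing. Averaging and expanding in $h$ gives

$$p\,\partial_p\ln T=\langle Y\rangle_+,\qquad (p\,\partial_p)^2\ln T=\mathrm{Var}_+Y-2\langle Y_2\rangle_+ . \tag{6}$$

Both theorems will follow from the estimates

$$\langle Y\rangle_+\asymp\frac N\ell\,m(\ell), \tag{7}$$

$$\mathrm{Var}_+Y+\langle Y_2\rangle_+\le CA\,m(M)^2\qquad\text{if } M\le K\xi . \tag{8}$$

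Let us bound the local cost of a cut. Let $r_x$ be the smaller of $\ell/100$ and half the distance from $x$ to the nearest corner. From (c),

$$\sum_{u\le r}u\,\pi(u)\le Cm(r),\qquad \sum_{e\in U}\pi(r_e)\le Cm(\ell) \tag{9}$$

for any set $U$ of bonds of diameter at most $2\ell$.

Let $r<R\le r_x$, and let $d$ be the distance from $x$ to the boundary. Define $W(x;r,R)$ as the event that

- four alternating arms run from radius $r$ to $\min(d,R)$ about $x$; and
- if $d<R/10$, three alternating arms run inside the sample from radius $3\max(d,r)$ to $R/2$ about the boundary point nearest to $x$.

The two conditions involve disjoint parts of the annulus $\Lambda_R(x)\setminus\Lambda_r(x)$. Hence (c) and (d) give

$$\Pr W(x;r,R)\le C\,\pi(R)/\pi(r). \tag{10}$$

When $d\le3r$, the stronger bound $C(r/R)^2$ holds.

This event occurs whenever a cut $S$ has a bond $e$ in $\Lambda_r(x)$ and no bond in the annulus. Indeed, by minimality there is an open crossing $\gamma$ through $e$ that avoids the rest of $S$. There is also a top-to-bottom dual path $\gamma^*$ that crosses no open bond outside $S$. The two paths meet only at $e$, and each separates the two halves of the other. In the bulk their halves supply four alternating arms. Near a side, the three halves leading to the other sides supply three.

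Next we estimate the coarse-grained size of the conducting region. Tile the sample by cells $Q$ of side $b=\lceil\ell/100\rceil$, and let $Q^+$ be $Q$ enlarged by $2b$ on each side. Let $J_Q$ be the event that $Q^+$ is joined by open paths to both the left and right sides. It does not depend on the bonds inside $Q^+$. We claim

$$\ln(1/T)\asymp N/\ell,\qquad \sum_Q\Pr J_Q\le C\,(N/\ell)\,T . \tag{11}$$

The bound $T\ge e^{-CN/\ell}$ follows from (a) and FKG in a strip of width $\ell$. Let $n$ be the number of cells met by crossing clusters. If $M\le K\xi$, then $n\le CN/\ell$. In that case (a), applied to dual crossings of disjoint squares, gives $T\le e^{-cN/\ell}$.

If $M>K\xi$, each of the $n$ cells is connected to distance $b$. By (b) this has probability at most $Ce^{-cK}$, and among any $j$ cells at least $j/16$ of these events are independent. When $n=j>0$ we have $j\ge N/b\ge M/b$, and the cells met form a connected set together with the first column of cells. There are therefore at most $C^j$ choices for them. We now fix $K$ so large that $\Pr(n=j)\le e^{-2j}$ for all $j>0$. This gives $T\le e^{-cN/\ell}$. Combined with the lower bound on $T$, it also gives $\langle n\rangle_+\le CN/\ell$.

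To finish the proof of (11), extend the percolation to the whole plane. With probability at least $c$, an open circuit surrounds $Q^+$ within distance $b$. This circuit, or one of its arcs inside the sample, separates $Q^+$ from the distant part of the sample. Each connection in $J_Q$ either meets that arc or ends on a side which the arc touches. Thus, by FKG, a crossing cluster meets $Q^+$ with probability at least $c\Pr J_Q$. Summing over $Q$ gives $\sum_Q\Pr J_Q\le C\langle n\rangle_+T$, as claimed.

The upper bound in (7) now follows. If $e\in Q$ is pivotal, the independent events $W(e;1,r_e)$ and $J_Q$ both occur. By (9)–(11),

$$T\langle Y\rangle_+\le C\sum_Q\Pr J_Q\sum_{e\in Q}\pi(r_e)\le C\,m(\ell)\,(N/\ell)\,T .$$

For the lower bound, cover the sample by boxes $B=\Lambda_a(x)$ centered on a grid of spacing $\asymp a$. Here $a=\theta\ell$, with $\theta$ small. Let $q_B$ be the crossing probability given all bonds outside $B$, and call $B$ pivotal if $0<q_B<1$. Subadditivity of entropy for product measures [19] states that

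$$\langle f\ln f\rangle-\langle f\rangle\ln\langle f\rangle$$

is at most the sum over $B$ of the same quantity computed within $B$ and averaged over the outside. Taking $f$ to be the indicator of a crossing and using (11), we get

$$\sum_B\Pr(B\text{ pivotal})\ge\sum_B\langle q_B\ln(1/q_B)\rangle\ge T\ln(1/T)\ge c_1(N/\ell)\,T, \tag{12}$$

where $c_1$ does not depend on $\theta$. We discard two classes of boxes from this sum, and convert the remaining pivotal boxes into pivotal bonds.

The first class consists of boxes with center within $3a$ of the boundary. If $B$ is pivotal, closing its bonds one at a time, starting from all open, produces a pivotal bond inside it. Put $r=\max(a,r_x)$, and let $Q$ be the cell containing $x$. Then three independent events occur: $W(x;a,r_x)$, an open arm from radius $r$ to $\ell/100$, and $J_Q$. Hence

$$\Pr(B\text{ pivotal})\le C(a/r)^2(r/\ell)^\eta\Pr J_Q .$$

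Summing over the boundary boxes centered in $Q$ gives at most

$$C\Big[\theta+\sum_{k\ge1}k^{-2}(k\theta)^\eta\Big]\Pr J_Q\le C\theta^\eta\Pr J_Q ,$$

where the series accounts for boxes near a corner. By (11), we can fix $\theta$ so that this class contributes at most $(c_1/4)(N/\ell)T$ to (12).

For the other boxes we use the usual arm-separation construction [10,12,17]. Follow every hull entering $\Lambda_{2a}(x)$ until it reaches $B$ or leaves $\Lambda_{2a}(x)$. The hulls reaching $B$ delimit an unexplored domain $D\supset B$. Its boundary consists of alternating open and dual paths, called petals, which meet at the hitting points on $\partial B$.

Call $B$ irregular if two hitting points are closer than $\epsilon a$. Two such points force three arms outside $B$. By (d) and a union bound, with the one-arm bound used near the corners of $B$, the probability of irregularity tends to zero with $\epsilon$, uniformly in $a$. Irregularity is independent of $J_Q$, and each cell contains $O(\theta^{-2})$ box centers. By (11), we can fix $\epsilon$ so that irregular pivotal boxes also contribute at most $(c_1/4)(N/\ell)T$. This is the second discarded class.

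Suppose now that $B$ is regular and pivotal. Then four petals are joined outside $D$ to the left, top, right and bottom sides, by open and dual paths alternately. The petals are distinct, since otherwise the existence of a crossing would not depend on $B$.

Condition on the exploration and on all bonds outside $D$, and take $e\in\Lambda_{a/4}(x)$. By (c), with probability at least $c\pi(a)$, the bond $e$ is open and has four well-separated arms to $\partial\Lambda_{a/2}(x)$. By (a), these arms extend at constant cost to the four petals, along disjoint corridors of width $\asymp\epsilon a$. The bond $e$ is then pivotal. Summing over $e$ and $B$,

$$T\langle Y\rangle_+\ge c\,m(a)\,\frac{c_1}2\,\frac N\ell\,T\ge c\,m(\ell)\,\frac N\ell\,T .$$

This proves (7).

We can already deduce Theorem 2. By (11), $1-T\ge c$. Equations (6) and (7) then give

$$\partial_\delta\ln g=\frac{\partial_p\ln T}{1-T}\asymp N\,\ell\,\pi(\ell). \tag{13}$$

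At $\delta=0$ this is $\kappa\asymp Am(M)$.

Let $\delta<\delta'\le0$, and let $\ell'\ge\ell$ be the length belonging to $\delta'$. By (c), $\ell'\pi(\ell')\le C\ell\pi(\ell)$. If $|\delta'|\ge|\delta|/2$, then (c) and (e) give $\ell'\le C\ell$, so the reverse inequality also holds up to a constant. Integrating (13) from $\delta$ to $0$ therefore yields

$$|\ln(g/g_c)|\asymp|\delta|\,N\ell\pi(\ell)\asymp|\tilde\beta| .$$

This proves the two comparisons in (5). For the last inequality, (13), (c) and (e) give

$$\beta_1\asymp\frac{\ell\pi(\ell)}{M\pi(M)}\ge c\Big(\frac M\ell\Big)^\eta,\qquad \frac{|s|}A\asymp\frac{m(M)}{m(\xi)}\le C\frac M\ell . \tag{14}$$

For $N=M$ the graph is self-dual, so $T(\delta)=1-T(-\delta)$ and $g(\delta)g(-\delta)=1$. This completes Theorem 2.

We turn to (8), where $\ell=M$, and write $m=m(M)$. Divide the sample into $\lfloor A\rfloor$ consecutive blocks of full height and of length between $M$ and $2M$. Call a block *spanned* if it contains a top-to-bottom open path. Blocks are spanned independently, each with probability at least $c$.

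Let $Z\ge0$ depend on at most six blocks. Let $I$ be a set of other blocks, and let $F_I$ be the event that none of them is spanned. Then

$$\langle Z\,1_{F_I}\rangle_+\le Ce^{-c|I|}\langle Z\rangle . \tag{15}$$

To see this, remove the blocks on which $Z$ depends, and let $H$ be the event that each remaining stretch is crossed lengthwise. A full crossing implies $H$. Conversely, $T\ge c\Pr H$, since (a) and FKG allow us to bridge the gaps and span the blocks next to them. As $F_I$ is decreasing and $H$ is increasing,

$$T\langle Z1_{F_I}\rangle_+\le\langle Z\rangle\Pr(F_I\cap H)\le\langle Z\rangle\,(1-c)^{|I|}\Pr H ,$$

which proves (15).

For two bonds $e,f$ at distance $u$, labeled so that $r_e\ge r_f$, define

$$W_{ef}=\begin{cases}W(e;1,u/3)\cap W(f;1,u/3)\cap W(e;2u,r_e),&u\le r_e/10,\\[2pt] W(e;1,r_e/30)\cap W(f;1,r_f/30),&u>r_e/10,\end{cases}$$

and put $W_{ee}=W(e;1,r_e)$. The event $W_{ef}$ occurs if $e$ and $f$ are both pivotal, and also if they form a two-bond cut. Its annuli are disjoint. By (10), its probability is at most $C\pi(u)\pi(r_e)$ in the first case and $C\pi(r_e)\pi(r_f)$ in the second.

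Let $Z_{ij}=\sum1_{W_{ef}}$, summed over $e$ in block $i$ and $f$ in block $j$. This variable depends only on those two blocks and their neighbors. By (9),

$$\langle Z_{ij}\rangle\le Cm^2 . \tag{16}$$

If a cut has one bond in block $i$ and the other in block $j$, its path $\gamma^*$ traverses every block between them. None of those blocks can be spanned. Equations (15) and (16) therefore give

$$\langle Y_2\rangle_+\le C\sum_{i,j}e^{-c|i-j|}m^2\le CAm^2 .$$

To bound the variance we show that the conditioned measure mixes, following Kesten's use of extremal crossings [20]. If an event $E$ depends on the blocks up to $i$, and $E'$ on the blocks beyond $i+k$, we claim

$$|{\Pr}_+(E'\mid E)-{\Pr}_+(E')|\le Ce^{-ck}. \tag{17}$$

Fix any state of the blocks up to $i$ that is compatible with a crossing. The remaining bonds are then conditioned on an increasing event. By FKG, block $i+1$ is spanned with conditional probability at least $c$. Let $\sigma$ be its leftmost spanning path. Given $\sigma$ and everything to its left, the bonds to its right are conditioned only on the event $H_\sigma$ that $\sigma$ is joined to the right side.

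Let $H_j$ denote a lengthwise crossing from block $j$ through the last block. Then $H_{i+1}\subset H_\sigma\subset H_{i+2}$, and $\Pr H_{i+1}\ge c\Pr H_{i+2}$ by the bridging argument above. For every event $E''$ depending on the blocks from $i+2$ onward, it follows that

$$\Pr(E''\mid H_\sigma)\ge c\,\Pr(E''\mid H_{i+1}).$$

The law on the right does not depend on the fixed state. Under it, block $i+2$ is spanned with probability at least $c$, again by FKG.

The continuations of any two fixed states can thus be coupled so that, with probability at least $c$, block $i+2$ has the same leftmost spanning path $\sigma'$ in both. To the right of $\sigma'$ both laws equal $\Pr(\cdot\mid H_{\sigma'})$, so we sample them identically. If the attempt fails, we complete blocks $i+1$ and $i+2$ and repeat with the next two. All attempts within $k$ blocks fail with probability at most $(1-c)^{\lfloor k/2\rfloor}$. This proves (17).

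Let $Y^i$ count the pivotal bonds in block $i$. Let $Y^{i,k}$ count the bonds of block $i$ that are pivotal for crossing blocks $i-k,\dots,i+k$, truncated at the ends of the sample. Given a full crossing,

$$0\le Y^{i,k}\le Y^i,\qquad (Y^i)^2\le Z_{ii}.$$

The two counts differ only if some path $\gamma^*$ leaves this range of blocks. In that case either all of the blocks $i+2,\dots,i+k$ or all of the blocks $i-k,\dots,i-2$ are unspanned. In the $L^2$ norm of the conditioned measure, (15) and (16) give

$$\|Y^i\|\le Cm,\qquad \|Y^i-Y^{i,k}\|\le Cm\,e^{-ck}.$$

Ibragimov's inequality [21] states that $|\mathrm{Cov}(X,X')|\le2\phi^{1/2}\|X\|\,\|X'\|$, where $\phi$ bounds the left side of (17) for events determined by $X$ and $X'$. Apply it to $Y^{i,k}$ and $Y^{j,k}$ with $k=\lfloor|i-j|/3\rfloor$. We obtain

$$|\mathrm{Cov}_+(Y^i,Y^j)|\le Cm^2e^{-c|i-j|}.$$

Summation over $i$ and $j$ completes the proof of (8).

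Theorem 1 now follows. The relation $\ln(1+\rho_c)\asymp A$ is (11) at $\delta=0$. If $|s|\le cA$ with $c$ small, then $|\delta|\,m(M)$ is small, so $M\le\xi$ by (c) and (e). Equations (6)–(8) give

$$|\partial_p\ln T|\le CAm,\qquad|\partial_p^2\ln T|\le CAm^2 .$$

Since $T\le e^{-cA}$, the second derivative of $\ln(1-T)$ is bounded by $CA^2e^{-cA}m^2\le Cm^2$. Therefore

$$\left|\frac{d^2\ln g}{ds^2}\right|\le\frac{CAm^2}{\kappa^2}\le\frac CA . \tag{18}$$

Integrating from $s=0$, where $\beta_1=1$, gives (3). After decreasing $c$ if necessary, $|\ln(g/g_c)|\ge|s|/2$, and (4) follows.

We end with several remarks on what these results imply.

First, (3) gives the flow with system size directly. Compare two samples of the same shape at the same $p$, with widths $M$ and $M'=\lambda M$. Define the finite-size exponent $\nu$ by $\kappa'/\kappa=\lambda^{1/\nu}$, a ratio independent of $p$. For $|s|,|s'|\le cA$,

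$$\ln\frac{g'}{g'_c}=\lambda^{1/\nu}\ln\frac g{g_c}\left[1+O\!\left(\frac{|s|+|s'|}A\right)\right],$$

which is the integrated form of (1). For $m(r)\sim r^{3/4}$, Eq. (14) identifies $s$ with the variable in (2), with $\nu=4/3$, and gives $\beta_1\sim|s|^{1/3}$ at large $|s|$. The exponent $3/4$ is a theorem on the triangular lattice [22], and conformal invariance on the square lattice has recently been announced [23]. Neither result is used above. The divergence of $\beta_1$ reported in Ref. [3] for the integer quantum Hall transition is thus a theorem for its spin counterpart.

Second, the small parameter in (4) is $1/\ln(1+\rho_c)$. This proves a version of the conjecture of Ref. [2] in which the critical conductance is made small by the sample shape. The mechanism is that a long critical sample conducts through many weakly correlated pivotal nodes, so their losses multiply. Reflection symmetry then emerges although a long sample is not self-dual. The same law holds for the two-terminal conductance $G$ with fully open ends. Its mean is twice the expected number of crossing clusters [8,9], and the van den Berg–Kesten inequality gives $T\le\langle G\rangle/2\le T/(1-T)$. Hence the first bound in (3) holds for $\langle G\rangle$, with an additional error $O(e^{-cA})$.

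Finally, our theorems concern disorder-averaged transmission at the spin quantum Hall transition, and the constants are not explicit. They do not establish (1) for the Anderson or integer quantum Hall models simulated in Ref. [3], nor the numerical accuracy found there for cubes and squares. They do show that (2) is asymptotically exact at one two-dimensional localization transition. They also show that it cannot be an exact law for all such transitions, while the two-sided logarithmic bound in (5) survives at arbitrarily large resistance.
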